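\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title[Existence of quasicrystals: a short proof]{A short proof of the existence theorem for quasicrystals in LCA groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22B05; Secondary 52C23, 43A25}
\keywords{Quasicrystals, cut and project schemes, lattices, locally compact abelian groups}

\begin{abstract}
Agora, Antezana, Cabrelli and Matei determined which groups $\R^d\times\T^\ell\times\D$, with $\D$ countable and discrete, admit a complete cut and project scheme with internal space $\R^m$. We give a short, self-contained proof of their theorem. The lattice is given by one formula, in terms of an embedding of $\D$ in the torus $\T^{m+d}$ and a single transcendental number. The proof includes the case $d=0$, which needs an argument absent from the original construction.
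\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The aperiodic solids found by Shechtman and his collaborators \cite{Sh} are commonly described by Meyer's model sets \cite{Meyer}. A model set in a locally compact abelian (LCA) group $G$ is obtained by projecting part of a lattice that lies in a larger group.

\medskip

Let $m\geq1$, let $H$ be a lattice in $\R^m\times G$, and write $p_1$ and $p_2$ for the projections onto $\R^m$ and $G$. In the terminology of \cite{AACM}, the triple $(\R^m,G,H)$ is a \textbf{complete cut and project scheme} (complete CP-scheme) when the following four conditions hold:
\begin{itemize}
\item[(C1)] $p_1(H)$ is dense in $\R^m$;
\item[(C2)] $p_2|_H$ is injective;
\item[(C3)] $p_1|_H$ is injective;
\item[(C4)] $p_2(H)$ is dense in $G$.
\end{itemize}
Each Riemann integrable set $S\subset\R^m$ with non-empty interior then yields a \textbf{quasicrystal} $p_2\big(H\cap(S\times G)\big)$. It is \textbf{simple} if $m=1$ and $S$ is an interval.

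\subsection*{Quasicrystals and Fourier analysis}

Matei and Meyer \cite{MM} showed that a simple quasicrystal in $\R^d$ is a set of stable sampling for every compact spectrum whose measure is smaller than the density of the quasicrystal. They also proved a companion result on interpolation. Both results were carried over to LCA groups by Agora, Antezana, Cabrelli and Matei \cite{AACM}, and refined by Richard and Schumacher \cite{RS}. To apply them in a given group, one has to know that the group has a complete CP-scheme.

\subsection*{LCA group setting and main result}

The groups considered in \cite{AACM} have the form $\R^d\times\T^\ell\times\D$, with $\D$ countable and discrete, and are assumed throughout to be neither compact nor discrete. The main result of that paper is the following theorem, in which we have written out these standing hypotheses.

\begin{teo}[{\cite[Theorem 1.3]{AACM}}]\label{main}
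Let $m\geq 1$ and $d,\ell\geq0$ be integers, and let $\D$ be a countable discrete abelian group. Suppose that $G=\R^d\times\T^\ell\times\D$ is neither compact nor discrete. The following are equivalent:
\begin{itemize}
\item[(i)] There is a complete CP-scheme $(\R^m,G,H)$.
\item[(ii)] For no prime $p$ does $\D$ contain a subgroup isomorphic to $\Z_p^{m+d+1}$.
\end{itemize}
\end{teo}

The only earlier proof we know is the original one. There, (i)$\Rightarrow$(ii) rests on a description of the lattices of $\R^n\times\T^\ell$. The converse begins with connected groups, using Besicovitch's theorem on square roots of primes. The structure theorem for divisible groups then places $\D$ in a sum of copies of $\Q$ and of Pr\"ufer groups. A lattice for that sum is written in coordinates and checked by a computation with prime power denominators, and a lemma on subgroups leads back to $\D$.

\medskip

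Our proof needs none of these steps. We read (ii) as saying that $\D$ embeds in $\T^{m+d}$. Any such embedding defines a lattice in $\R^m\times G$, and one automorphism of $\R^m\times G$ moves this lattice to a position where (C1)--(C4) can be read off. When $d=0$ the embedding must also have dense range. This case is part of the statement in \cite{AACM}, but the construction given there does not cover it (Remark~\ref{dzero}).

\medskip

Several ideas come from earlier work. Perturbing the identity by off-diagonal blocks, so that Kronecker's theorem gives density, is taken from \cite[\S3.2]{AACM}. Our proof of (i)$\Rightarrow$(ii) is a shorter form of the rank count in \cite[\S3.3]{AACM}, and a related obstruction for totally disconnected groups appears in \cite[\S2.2]{ABC}. Lemma~\ref{embed} is standard abelian group theory (see \cite{F}). In dual form, Lemma~\ref{dense} concerns dense free subgroups of compact groups, which are studied in \cite{DG}. Its method, choosing generators outside a Haar null set, is classical (compare \cite{HS}). We prove both lemmas in full, and we use no result of \cite{AACM}.

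\subsection*{Paper guideline}

Section~\ref{prelim} lists the textbook facts we rely on. Theorem~\ref{main} is proved in Section~\ref{existence}, apart from the two lemmas on embeddings in tori, which occupy Appendix~\ref{app}.

\section{Preliminaries on LCA groups}\label{prelim}

All groups are written additively, with $\T=\R/\Z$ and $\Z_p=\Z/p\Z$. A \textbf{lattice} is a discrete subgroup with compact quotient. An \textbf{embedding} is an injective homomorphism. We use the following facts (see \cite{HR}).

\begin{itemize}
\item[(F1)] A discrete subgroup of $\R^n$ can be generated by at most $n$ elements.
\item[(F2)] A homomorphism from a subgroup of an abelian group into $\T^n$ extends to the whole group.
\item[(F3)] A subgroup $X$ of $\T^n$ is dense if and only if no $k\in\Z^n\setminus\{0\}$ satisfies $k\cdot x=0$ for all $x\in X$. In particular, $\Z^n+\Z v$ is dense in $\R^n$ when $1,v_1,\dots,v_n$ are linearly independent over $\Q$ (Kronecker's theorem).
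\item[(F4)] For a discrete abelian group $\D$, the dual $\widehat{\D}=\operatorname{Hom}(\D,\T)$ is compact under pointwise convergence. In a compact group, a closed subgroup of infinite index has Haar measure zero.
\end{itemize}

\section{Existence of quasicrystals}\label{existence}

Throughout this section $G$ is as in Theorem~\ref{main} and $n=m+d$. We write the points of $\R^m\times G$ as
$$
(x,y,w,\sigma)\in\R^m\times\R^d\times\T^\ell\times\D,
$$
and we regard $(x,y)$ as a point of $\R^n$.

\subsection{Initial comments}

Over each $\sigma\in\D$ we shall place one coset of $\Z^n$ in $\R^n$. For these cosets to form a group, they must be assigned by a homomorphism $\phi:\D\to\T^n$. For the point $(x,y)$ to determine $\sigma$, this homomorphism must be injective. It then remains to tilt the resulting lattice.

\begin{exa}
Let $m=1$ and $G=\R\times\Z_2^2$, and identify $\Z_2^2$ with the subgroup $(\frac12\Z/\Z)^2$ of $\T^2$. For any transcendental $t\in\R$, the construction below gives the lattice
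$$
H=\Big\{\Big(\frac{a+t^2b}{2},\ \frac{b+t^2a}{2},\ a \bmod 2,\ b\bmod 2\Big):\ a,b\in\Z\Big\}.
$$
The torus $\T^2$ has no room for a third copy of $\Z_2$, in agreement with (ii).
\end{exa}

\subsection{Proof of Theorem \ref{main}}

The group $\Z_p^{n+1}$ cannot be generated by $n$ elements. Hence (i)$\Rightarrow$(ii) follows from the next statement.

\begin{pro}\label{necessity}
If $(\R^m,G,H)$ is a complete CP-scheme, then every finite subgroup $E$ of $\D$ can be generated by at most $n$ elements.
\end{pro}

\begin{proof}
Let $H_E=H\cap(\R^n\times\T^\ell\times E)$. The projection $H_E\to\R^n$ is injective by (C3). Its image has finitely many points in each bounded set, because $\T^\ell\times E$ is compact and $H$ is closed and discrete. By (F1), $H_E$ can be generated by at most $n$ elements. By (C4), $p_2(H)$ meets each of the open sets $\R^d\times\T^\ell\times\{\sigma\}$, so $H_E$ projects onto $E$.
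\end{proof}

\begin{proof}[Proof of {\rm (ii)}$\Rightarrow${\rm (i)}]
By Lemma~\ref{embed} there is an embedding $\phi:\D\to\T^n$. If $d=0$, then $\D$ is infinite because $G$ is not compact, and by Lemma~\ref{dense} we may take $\phi$ with dense range.

\medskip

\noindent\emph{The lattice.} Consider the countable group
$$
L=\{(x,y,0,\sigma)\in\R^m\times G:\ (x,y)+\Z^n=\phi(\sigma)\}.
$$
It projects onto $\D$, and it meets the open subgroup $\R^n\times\T^\ell\times\{0\}$ exactly in $\Z^n\times\{0\}\times\{0\}$. So $L$ is discrete, and every coset of $L$ meets the compact set $[0,1]^n\times\T^\ell\times\{0\}$. Thus $L$ is a lattice.

Let $F\subset\R$ be the field generated by the coordinates of all the vectors $(x,y)$ that occur in $L$. Since $F$ is countable, we can fix $t\in\R$ transcendental over $F$. Then, for every $k$,
\begin{equation}\label{indep}
1,t^2,t^3,\dots,t^{k+1}\quad\text{are linearly independent over } F.
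\end{equation}
Let $A$ and $M$ be the matrices with entries $t^{i+j}$ ($i,j\geq1$), of sizes $m\times d$ and $(d+\ell)\times m$ respectively. Their first rows and first columns have the form $(t^2,t^3,\dots)$. Let $B$ consist of the first $d$ rows of $M$, and $C$ of the last $\ell$ rows. The determinant of
$$
\begin{pmatrix} I_m&A\\ B&I_d\end{pmatrix}
$$
is a polynomial in $t$ with integer coefficients and constant term $1$, so it is not zero. Consequently
$$
(x,y,w,\sigma)\longmapsto(x+Ay,\ y+Bx,\ w+Cx,\ \sigma)
$$
is an automorphism of the topological group $\R^m\times G$. It carries $L$ to the lattice
\begin{equation}\label{H}
H=\big\{(x+Ay,\ y+Bx,\ Cx+\Z^\ell,\ \sigma):\ (x,y,0,\sigma)\in L\big\}.
\end{equation}

\medskip

\noindent\emph{Injectivity.} Let $h\in H$ be written as in \eqref{H}, so that $x\in F^m$ and $y\in F^d$.

If $p_1(h)=0$, then $Ay=-x\in F^m$. Looking at the first coordinate of $Ay$, we get $y=0$ from \eqref{indep}. Hence $x=0$ and $\phi(\sigma)=0$, so $\sigma=0$. This proves (C3).

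If $p_2(h)=0$, then $\sigma=0$, $Bx=-y$ and $Cx\in\Z^\ell$, so $Mx\in F^{d+\ell}$. We have $d+\ell\geq1$ because $G$ is not discrete. Looking at the first coordinate of $Mx$, we get $x=0$ from \eqref{indep}, and then $y=0$. This proves (C2).

\medskip

\noindent\emph{Density.} Let $e_1$ denote the first standard basis vector.

Taking $\sigma=0$, $x\in\Z e_1$ and $y\in\Z^d$ in \eqref{H}, we see that $p_2(H)$ contains the image of $\Z^{d+\ell}+\Z Me_1$ in $\R^d\times\T^\ell\times\{0\}$. This image is dense there by \eqref{indep} and (F3). Since the group $p_2(H)$ also projects onto $\D$, it is dense in $G$. This proves (C4).

If $d\geq1$, taking $\sigma=0$, $x\in\Z^m$ and $y\in\Z e_1$ shows that $p_1(H)$ contains $\Z^m+\Z Ae_1$, which is dense in $\R^m$ by \eqref{indep} and (F3). If $d=0$, then $p_1(H)$ is the preimage in $\R^m$ of the dense subgroup $\phi(\D)$ of $\T^m$, so it is again dense. This proves (C1).
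\end{proof}

\begin{rem}\label{dzero}
In \cite[\S3.2]{AACM}, condition (C1) is derived from a coordinate of the factor $\R^d$, which is missing when $d=0$. For example, let $m=2$ and $G=\T\times\Z$, and place $\Z$ in the summand $\Q$ of the divisible group used in \cite[\S3.3]{AACM}. The lattice obtained there has $p_1(H)\subset\R\times\Z$, so (C1) fails. Lemma~\ref{dense} serves only to settle the case $d=0$.
\end{rem}

\begin{rem}
Neither compact nor discrete groups can be admitted in Theorem~\ref{main}. If $G$ is compact, then $p_1(H)$ is discrete for every lattice $H$, so (C1) fails. If $G$ is discrete, then $H$ meets the open subgroup $\R^m\times\{0\}$ in a lattice, so (C2) fails.
\end{rem}

\appendix

\section{Subgroups of tori}\label{app}

Here $n\geq1$, and $X[p]=\{x\in X: px=0\}$ for an abelian group $X$ and a prime~$p$.

\begin{lem}\label{embed}
Let $\D$ be a countable abelian group that contains $\Z_p^{n+1}$ for no prime $p$. Then $\D$ embeds in $\T^n$.
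\end{lem}

\begin{proof}
Each $\D[p]$ is a vector space of dimension at most $n$ over $\Z_p$, so it embeds in $\T^n[p]\cong\Z_p^n$. Let $U$ be the free abelian group generated by a maximal $\Z$-linearly independent subset $\{u_1,u_2,\dots\}$ of $\D$, which may be finite or empty. It embeds in $\T^n$ by $u_j\mapsto(\theta^j,0,\dots,0)+\Z^n$, for any transcendental $\theta\in\R$. In an abelian group, a torsion-free subgroup and $p$-subgroups for distinct primes $p$ always form a direct sum. So these maps combine into an embedding of
$$
E=U\oplus\bigoplus_p\D[p]\subset\D .
$$
Extend it by (F2) to a homomorphism $\phi:\D\to\T^n$. Every non-zero $\sigma\in\D$ has a non-zero multiple in $E$: in some $\D[p]$ if $\sigma$ has finite order, and in $U$ otherwise, by maximality. Hence $\phi(\sigma)\neq0$.
\end{proof}

\begin{lem}\label{dense}
If an infinite abelian group $\D$ embeds in $\T^n$, then it has an embedding in $\T^n$ with dense range.
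\end{lem}

\begin{proof}
Let $\phi=(\phi_1,\dots,\phi_n)$ be an embedding. One of the characters $\phi_j$, say $\phi_1$, has infinite range, and therefore has infinite order in $\widehat{\D}$. Let $K\subset\widehat{\D}$ be the compact group of characters that vanish on $\ker\phi_1$, and note that $\phi_1\in K$. For each $\psi=(\psi_2,\dots,\psi_n)\in K^{n-1}$, the homomorphism
$$
(\phi_1,\ \phi_2+\psi_2,\ \dots,\ \phi_n+\psi_n)
$$
is an embedding, because its kernel lies in $\ker\phi_1$, where it agrees with $\phi$. By (F3), its range is dense unless
\begin{equation}\label{relation}
k_2\psi_2+\dots+k_n\psi_n=-(k_1\phi_1+\dots+k_n\phi_n)
\end{equation}
for some $k\in\Z^n\setminus\{0\}$.

Fix such a $k$. If $k_2=\dots=k_n=0$, then \eqref{relation} has no solution, since $k_1\phi_1\neq0$. Otherwise $k_j\neq0$ for some $j\geq2$. The left side of \eqref{relation} is then a continuous homomorphism $K^{n-1}\to K$ whose range contains $k_j\phi_1$, and so is infinite. The solutions of \eqref{relation}, if there are any, form a coset of its kernel, which has Haar measure zero by (F4). As there are only countably many $k$, almost every $\psi$ gives an embedding with dense range.
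\end{proof}

\end{document}
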